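\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Cinf}{\mathbb{C}_{\infty}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

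\title[Generic slopes and density of ordinary primes]{Generic slopes and density of ordinary primes for Drinfeld cuspforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be a Drinfeld cuspidal eigenform of rank two, weight $k$ and arbitrary level over $\bF_q(t)$, with Hecke eigenvalues $a_P$.
We prove that the $P$-adic valuation of $a_P$ takes a single value $\alpha\leq (k-2)/2$ on a set of primes of density one.
There are $O(q^{d/2}/d)$ exceptions in degree $d$, and this bound is optimal.
Moreover, a Frobenius power of the system $a_P/P^{\alpha}$ comes from a cuspform.
Hence every eigenform is, up to a Frobenius power and a twist, ordinary at a set of primes of density one.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Fix a finite field $\bF_q$ of characteristic $p$, and put $A=\bF_q[t]$, $F=\bF_q(t)$ and $F_\infty=\bF_q((1/t))$.
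We write $\Cinf$ for a completed algebraic closure of $F_\infty$, $\bar F$ for the algebraic closure of $F$ in it, and $\Omega=\Cinf\setminus F_\infty$.
For a nonzero $\frn\in tA$, consider the group
\[
\Gamma_1(\frn)=\left\{\gamma\in\mathit{SL}_2(A)\ \middle|\ \gamma\equiv \begin{pmatrix}1&*\\0&1\end{pmatrix}\bmod \frn\right\}
\]
and the space $S_k(\Gamma_1(\frn))$ of Drinfeld cuspforms of weight $k\geq 2$. Any level can be multiplied by $t$, so the condition $t\mid\frn$ excludes no form.

Let $\Pi$ be the set of irreducible polynomials $P\nmid\frn$, normalized by $P(0)=1$.
For $P\in\Pi$, let $\Sigma_P$ be the set of matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in M_2(A)$ of determinant $P$ with $a\equiv 1$ and $c\equiv 0\bmod\frn$. The Hecke operator at $P$ is
\begin{equation}\label{EqnHecke}
(T_Pf)(z)=P^{k-1}\sum_{\gamma\in\Gamma_1(\frn)\backslash\Sigma_P}(cz+d)^{-k}f(\gamma z).
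\end{equation}
Using monic generators instead would only change the eigenvalues by roots of unity.
An eigenform is a nonzero $f\in S_k(\Gamma_1(\frn))$ with $T_Pf=a_P(f)f$ for all $P\in\Pi$.
The slopes of $f$ at $P$ are the numbers $v(a_P(f))$, where $v$ runs over the additive valuations of $\bar F$ with $v(P)=1$.
We call $f$ ordinary at $P$ if all of them are zero.

Hattori \cite{Ha1} showed that the finite slopes of $U_t$ in level $\Gamma_1(t^r)$ are half-integers bounded by $k-2$.
In that result, as in \cite{Ha2}, the prime is fixed and the form varies.
Here we fix a form of any level, let the prime vary, and prove the following.

\begin{thm}[Theorems \ref{ThmGeneric} and \ref{ThmTwist}]\label{ThmMainIntro}
Let $f\in S_k(\Gamma_1(\frn))$ be an eigenform. There is a unique $\alpha=\alpha(f)\in\bZ[1/p]$, with $0\leq\alpha\leq (k-2)/2$, for which the following hold.
\begin{enumerate}
\item\label{MainDensity} Every slope of $f$ at every $P\in\Pi$ is at least $\alpha$. The number of $P\in\Pi$ of degree $d$ at which some slope exceeds $\alpha$ is $O(q^{d/2}/d)$.
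\item\label{MainTwist} For any integer $e\geq 0$ with $2p^e\alpha\in\bZ$, there is an eigenform $f_0$ of level $\Gamma_1(\frn)$ and weight $2+p^e(k-2-2\alpha)$ such that
\[
a_P(f_0)=\left(P^{-\alpha}a_P(f)\right)^{p^e}\quad (P\in\Pi).
\]
In particular, $f_0$ is ordinary at a set of primes of density one.
\item\label{MainInfinite} There are infinitely many $P$ at which some slope exceeds $\alpha$, unless there is $c\in\bar F^\times$ such that $a_P(f)/(c^{\deg P}P^{\alpha})$ is a root of unity for all but finitely many $P$.
\end{enumerate}
\end{thm}

We call $\alpha(f)$ the generic slope of $f$. It is an integer if the eigenvalues of $f$ are separable over $F$.
The estimate in (\ref{MainDensity}) is already attained in weight four (Example \ref{ExSharp}).
The theorem shows that an eigenform which is ordinary at one prime of $\Pi$ is ordinary at a set of primes of density one. It also shows that this fails only when a Frobenius power of its eigensystem is a twist of one of lower weight.

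For the levels considered by Hattori we can say more.

\begin{thm}[Theorem \ref{ThmLevelT}]\label{ThmLevelTIntro}
For any eigenform $f\in S_k(\Gamma_1(t^r))$, we have $\alpha(f)\in\bZ$.
If $k=mp^j+1$ with $1\leq m\leq p$ and $j\geq 0$, then $\alpha(f)=0$, so that $f$ itself is ordinary at a set of primes of density one.
\end{thm}

An elliptic newform of weight at least two without complex multiplication is expected to be ordinary at a set of primes of density one.
This is known for the forms attached to elliptic curves \cite{Se_Cheb}, and is open for Ramanujan's $\Delta$.
The literal analogue for Drinfeld cuspforms is false, because hyperderivatives raise the weight by $2j$ and multiply $a_P$ by $P^j$ \cite{BP,BGP}.
Theorem \ref{ThmMainIntro} says that such twists of eigensystems are the only obstruction.
It thereby brings every eigensystem within the range of Hida theory \cite{NR} at a set of primes of density one.

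The closest earlier work is that of B\"ockle \cite{Bo_ES,Bo_HC}, who attached a crystal and an algebraic Hecke character to a Drinfeld eigenform.
The product formula of Proposition \ref{PropProduct} is a version of his theorem.
We derive it on the side of differential forms, since our argument needs the eigenvectors as well as the eigenvalues.
We also use the filtration of spaces of cuspforms due to B\"ockle, Gr\"af and Perkins \cite{BGP}.
We do not compute the slopes at the exceptional primes, and we do not decide which denominators of $\alpha(f)$ occur in general level.

The proof goes as follows. Call an eigensystem primitive if it is not $P^j$ times an eigensystem of weight $k-2j$ for any integer $j\geq 1$.
We spread the modular curve over a line with coordinate $\theta$, and let a twisted Cartier operator $\cC$ act on vector valued differential forms on it.
The determinant of $\cC$ on a Hecke eigenspace is a function $Q(\theta)$, and a power of $a_P$ is the product of its values at the roots of $P$.
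The zeros of $Q$ at the points $\theta=t^{q^i}$, $i\in\bZ$, produce the generic slope. The other zeros produce the exceptional primes.
This gives (\ref{MainDensity}) and (\ref{MainInfinite}).

The main point is (\ref{MainTwist}), for which we must control the zeros $t^{q^i}$.
A zero with $i\geq 0$ gives a Hecke eigenvector killed by a power of $\cC$. Either its residues or its leading term for the Hodge filtration then yield a cuspform of lower weight.
So a primitive eigensystem has no such zero (Corollary \ref{CorForward}).
For $i<0$, a $t$-adic convexity argument bounds the contribution of the zeros by a constant $c(\frn)$ which is independent of the weight (Proposition \ref{PropBackward}).

Finally we apply both results to all Frobenius powers of the given eigensystem.
Their generic slopes grow while $c(\frn)$ does not, so all but a bounded power of $P$ can be divided out.
Steinberg's tensor product theorem moves the remaining power into an independent variable, and we remove it by specializing that variable to zero.

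\subsection*{AI disclosure}
This paper was written by an AI model (Claude, Anthropic).

\section{Harmonic cocycles and primitive eigensystems}\label{SecCocycle}

Put $K=\Cinf$ and $\Gamma=\Gamma_1(\frn)$. We write $\gamma^\iota$ for the adjugate of a $2\times 2$ matrix $\gamma$.
Let $\Sigma$ be the monoid of matrices in $M_2(A)$ which are upper unitriangular modulo $t$. It contains $\Gamma$ and every $\Sigma_P$, and it is stable under $\iota$.

For an $\bF_p[\Sigma]$-module $W$, let $H(W)$ be the group of $\Gamma$-equivariant $W$-valued harmonic cocycles on the Bruhat--Tits tree of $\mathit{PGL}_2(F_\infty)$.
It carries the commuting operators
\[
(T_P\mathbf c)(e)=\sum_{\gamma\in\Gamma\backslash\Sigma_P}\gamma^\iota\mathbf c(\gamma e).
\]
The group $\Gamma$ has no torsion of order prime to $p$. Hence $H(W)\simeq\mathrm{St}\otimes_{\bZ[\Gamma]}W$, where the Steinberg module $\mathrm{St}$ is finitely generated and projective over $\bZ[\Gamma]$
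(see \cite[II.2.9]{Se_Trees} and \cite[Proposition 21]{Tei}, whose proof does not depend on the coefficients; compare \cite{BGP}).
Thus $H$ is exact and commutes with change of the coefficient ring.

We say that a function $\chi:\Pi\to K$ occurs in a finite dimensional Hecke module if that module contains a nonzero vector on which each $T_P$ acts by $\chi(P)$.
It occurs in an extension of two modules if and only if it occurs in one of them.

For $n\geq 0$, let $D_n$ be the space of symmetric tensors in the $n$-th tensor power of the standard representation of $\mathit{GL}_2$.
This is a polynomial representation over $\bF_p$, so that singular matrices also act on it. Let
\[
0\to J_n\to D_n\to L_n\to 0
\]
be the exact sequence in which $L_n$ is the image of $D_n$ in $\Sym^n$. We use the following standard facts \cite[II.2, II.3.17]{Jan} (see also \cite{BGP}).
\begin{itemize}
\item $L_n$ is irreducible, and every Jordan--H\"older factor of $J_n$ is of the form $L_{n-2j}\otimes\det^j$ with $1\leq j\leq n/2$.
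\item $L_{a+p^eb}\simeq L_a\otimes L_b^{(e)}$ for $0\leq a<p^e$, where $(e)$ denotes the twist by the $p^e$-th power map.
\item $J_n=0$ if $n+1=mp^j$ with $1\leq m\leq p$.
\end{itemize}
Coefficients are in $K$ unless otherwise stated. Teitelbaum's theorem \cite{Tei} (see also \cite{Bo_ES,BGP}) says that taking the residues of
\[
f(z)\begin{pmatrix}z\\1\end{pmatrix}^{\otimes n}dz
\]
along the annuli attached to the edges defines a Hecke equivariant isomorphism
\begin{equation}\label{EqnRes}
S_{n+2}(\Gamma)\simeq H(D_n).
\end{equation}

\begin{dfn}
Let $\cE_n$ be the set of functions $\chi:\Pi\to K$ which occur in $S_{n+2}(\Gamma)$.
We write $P^j\chi$ for the function $P\mapsto P^j\chi(P)$.
An element $\chi\in\cE_n$ is primitive if $P^{-j}\chi\notin\cE_{n-2j}$ for every integer $j$ with $1\leq j\leq n/2$.
\end{dfn}

Every $\chi\in\cE_n$ is of the form $P^j\chi'$ with $j\geq 0$ and $\chi'\in\cE_{n-2j}$ primitive.
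Since $H(D_n)$ has a Hecke stable $A$-lattice, the values of $\chi$ are integral over $A$ and generate a finite extension of $F$.

\begin{lem}\label{LemSystems}
\begin{enumerate}
\item\label{SysPrim} A primitive $\chi\in\cE_n$ does not occur in $H(J_n)$, and hence occurs in $H(L_n)$.
\item\label{SysFrob} For $e\geq 0$, a function $\chi$ occurs in $H(L_n)$ if and only if $\chi^{p^e}$ occurs in $H(L_{p^en})$.
\item\label{SysRed} Let $v$ be a valuation of $\bar F$ with $v(t)=1$. The reduction $\bar\chi:\Pi\to\bar\bF_q$ of any $\chi\in\cE_n$ at $v$ belongs to $\cE_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Twisting the coefficients by $\det^j$ multiplies $T_P$ by $P^j$, and $H(L_{n-2j})$ is a quotient of $H(D_{n-2j})$. This gives (\ref{SysPrim}).
For (\ref{SysFrob}), raise the coordinates of a cocycle to the $p^e$-th power.
For (\ref{SysRed}), an eigenvector for $\chi$ can be scaled so that it reduces to a nonzero cocycle with values in $D_n$ over $\bar\bF_q$.
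The monoid $\Sigma$ acts on this space through unitriangular matrices, so the space has a filtration with trivial quotients.
\end{proof}

By a weak form of weight $l\in\bZ$ we mean a holomorphic function $g$ on $\Omega$ with $g(\gamma z)=(cz+d)^lg(z)$ for all $\gamma\in\Gamma$. No condition is imposed at the cusps.
The formula (\ref{EqnHecke}) defines $T_P$ on weak forms.

\begin{lem}\label{LemHolomorphic}
Let $g\neq 0$ be a weak form of weight $l$ with $T_Pg=\psi(P)g$ for all $P\in\Pi$. Then $g$ is holomorphic at the cusps, and one of the following holds.
\begin{enumerate}
\item $l\geq 2$ and $g\in S_l(\Gamma)$.
\item $l\geq 0$ and $\psi(P)=P^{l-1}$ for all $P\equiv 1\bmod\frn$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $P\in\Pi$ with $P\equiv 1\bmod\frn$. Then $T_P$ is the sum over the $\Gamma(\frn)$-cosets of the matrices of determinant $P$ which are congruent to the identity modulo $\frn$.
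This set is stable under conjugation by $\mathit{SL}_2(A)$. Hence every translate $g_1$ of $g$ by $\mathit{SL}_2(A)$ satisfies
\begin{equation}\label{EqnHeckeCusp}
\psi(P)g_1(z)=P^{l-1}g_1(Pz)+P^{-1}\sum_{\deg b<\deg P}g_1\left(\frac{z+\frn b}{P}\right).
\end{equation}

Let $|z|_i$ be the distance from $z$ to $F_\infty$. For some $r_0$, the function $g_1$ is a Laurent series in the usual parameter $u$ on the region $|z|_i\geq r_0$.
There $\log|u|^{-1}$ lies between two positive constant multiples of $|z|_i$ \cite[\S5]{Ge_Coef}.
Thus
\[
m(r)=\sup\{|g_1(z)|\mid r_0\leq|z|_i\leq r\}
\]
is finite. Solving (\ref{EqnHeckeCusp}) for $g_1(Pz)$, we find a constant $c$ with $m(|P|r)\leq c\,m(r)$ for all $r\geq|P|^2r_0$.
So $m(r)$ grows at most polynomially, and no negative power of $u$ appears in $g_1$.
Hence $g$ is a modular form and $l\geq 0$.

If some $g_1$ has a nonzero constant term, then (\ref{EqnHeckeCusp}) gives $\psi(P)=P^{l-1}$, because the sum over $b$ has $q^{\deg P}$ terms.
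Otherwise $g$ is cuspidal and $l\geq 1$.
If $l=1$, then $g^p\in S_p(\Gamma)$ and $g^pz^jdz$ is exact for $0\leq j\leq p-2$. By (\ref{EqnRes}) this forces $g=0$. Hence $l\geq 2$.
\end{proof}

\section{The twisted Cartier operator and the generic slope}\label{SecCartier}

Let $\theta$ be an indeterminate and $R_0=\bF_q[\theta,\frn(\theta)^{-1}]$. Over $R_0[x^{\pm1}]$, consider the Drinfeld module
\[
\phi_t=\theta(1-x^{1-q}\tau)(1-\tau),
\]
where $\tau$ is the $q$-th power map. Let $Y=\mathrm{Spec}(B)$ be the scheme of points $\lambda$ of $\phi$ of exact order $\frn$ with $\phi_{\frn/t}(\lambda)=1$. It is finite \'etale over $R_0[x^{\pm1}]$.

The scheme $Y$ classifies rank two Drinfeld modules with a point $\lambda$ of exact order $\frn$ and a generator $\lambda'$ of $\phi[t]/\bF_q\phi_{\frn/t}(\lambda)$.
Indeed, given such data, we trivialize the line bundle by $\phi_{\frn/t}(\lambda)$ and put $x=(1-\tau)\lambda'$.
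The fiber $Y_t$ over $K$ at $\theta=t$ has analytification $\Gamma\backslash\Omega$, where $z$ corresponds to the lattice $Az+A$ with $\lambda=1/\frn$ and $\lambda'=z/t$.

Let $t$ act on $B\{\tau\}$ by right multiplication by $\phi_t$. The entries of the column vector $\mathbf m={}^t(1,x^{-1}(1-\tau))$ form a basis over $B[t]$, and
\[
\tau\mathbf m=M\mathbf m,\qquad M=\begin{pmatrix}1&-x\\-t/(\theta x)&1\end{pmatrix}.
\]
We denote by $\sigma$ the $q$-th power map on the base ring, extended so that it fixes $t$ and $K$.
An isogeny $\beta:\phi'\to\phi$ between two points of $Y$ gives a matrix $N_\beta$ with $\mathbf m\beta=N_\beta\mathbf m'$, and
\begin{equation}\label{EqnIsogeny}
\sigma(N_\beta)M'=MN_\beta.
\end{equation}

Let $R$ be the perfection of $R_0$ and let $\omega=\Omega^1_{B/R_0}\otimes_{R_0}R$.
Let $C:\omega\to\omega$ be the power of the Cartier operator which satisfies $C(b^q\eta)=bC(\eta)$. Fix $n\geq 0$, write $L=L_n$ and put
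\[
\cR=R\otimes_{\bF_q}K,\qquad \cH=\omega\otimes_{\bF_q}L,\qquad \cC=(C\otimes 1)\circ L(M).
\]
The ring $\cR$ is the perfection of $K[\theta,\frn(\theta)^{-1}]$, and so it is an increasing union of principal ideal domains.
The $\cR$-module $\cH$ is free, and $\cC$ is $\sigma^{-1}$-linear.
For $\rho\in K$ with $\frn(\rho)\neq 0$, let $\cH(\rho)$ be the fiber at $\theta=\rho$. Then $\cC$ induces $K$-linear maps
\[
\cC:\cH(\rho)\to\cH(\rho^q).
\]

For $P\in\Pi$ of degree $d$, let $Y_0(P)$ be the scheme of $P$-isogenies $\phi\to\phi'$, where $\phi'$ is given the image of the level structure of $\phi$.
Let $\pi_1,\pi_2:Y_0(P)\to Y$ be the source and the target. Let $\beta:\phi'\to\phi$ be the isogeny whose composite with $\phi\to\phi'$ is $\phi_P$.
We recall from \cite{Dri,Ge_Hecke} that $Y_0(P)$ is regular, and that the $\pi_i$ are finite flat, and \'etale away from $P(\theta)=0$.
The fiber at $P(\theta)=0$ consists of two copies of that of $Y$, meeting at the supersingular points.
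On one copy $\phi\to\phi'$ is $\tau^d$, and on the other $\beta=\tau^d$. We define an $\cR$-linear operator on $\cH$ by
\[
T_P=\Tr_{\pi_1}\circ L(N_\beta)\circ\pi_2^*.
\]
Here differential forms on $Y_0(P)$ are mapped to the relative dualizing sheaf, on which the trace is defined and commutes with base change.

\begin{lem}\label{LemCongruence}
The $T_P$ commute with each other and with $\cC$.
If $P(\zeta)=0$, then $T_P=\delta_P\cC^{\deg P}$ on $\cH(\zeta)$, where $\delta_P$ is an automorphism of $\cH$ of finite order commuting with all these operators. It is the identity if $\frn=t$.
\end{lem}
\begin{proof}
For $P\neq P'$, both $T_PT_{P'}$ and $T_{P'}T_P$ are given by the correspondence of $PP'$-isogenies.
The Cartier operator commutes with \'etale pullbacks and traces. So (\ref{EqnIsogeny}) shows that $T_P$ commutes with $\cC$ after inverting $P(\theta)$, which is enough.

The formula on $\cH(\zeta)$ can be checked on the ordinary locus. Let $d=\deg P$.
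On the first copy, $\pi_2$ is inseparable and $\pi_2^*$ kills differential forms.
We identify the second copy with the fiber of $Y$ by $\pi_2$. Then $N_\beta=\sigma^{d-1}(M)\cdots\sigma(M)M$, and $\pi_1$ is the $q^d$-th power Frobenius followed by the automorphism $\lambda\mapsto\phi_P^{-1}(\lambda)$.
The latter fixes $x$ because $P(0)=1$, and it induces $\delta_P$. The trace along the Frobenius is $C^d$.
\end{proof}

Next we describe the fiber $\cH(t)$, which is the space of algebraic $L$-valued differential forms on $Y_t$.
For $z\in\Omega$, let $e_z$ be the exponential function with kernel $Az+A$, scaled so that $e_z(1/t)=1$. For $\ell\in Az+A$, the Anderson generating function is
\[
s_\ell=\sum_{j\geq 0}e_z(\ell/t^{j+1})X^j.
\]
Let $\tau$ act on the coefficients of a series in $X$, and let $\Psi=\Psi(z)$ be the matrix with columns $-\mathbf m(s_1)$ and $\mathbf m(s_z)$.
We use the following properties (\cite{And_t}, \cite[\S4.2]{Pel}, \cite{Per}).
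\begin{itemize}
\item $\tau\Psi=M(X)\Psi$, where $M(X)$ is $M$ with $t/\theta$ replaced by $X/t$.
\item $s_\ell$ has at most a simple pole at $X=t$, with residue $-e_z'(0)\ell$.
\item For $i\geq 1$, the matrix $\Psi_i=(\tau^i\Psi)|_{X=t}$ is holomorphic and invertible on $\Omega$. The invertibility is the Legendre relation.
\end{itemize}
It follows that
\[
\Phi=\left.\left(\Psi\begin{pmatrix}X-t&z\\0&1\end{pmatrix}\right)\right|_{X=t}
\]
is holomorphic and invertible on $\Omega$, and that on the fiber at $\theta=t$ we have
\begin{equation}\label{EqnMPhi}
M\Phi=\Psi_1\begin{pmatrix}0&z\\0&1\end{pmatrix}.
\end{equation}

The points of $Y_0(P)$ above $z$ correspond to the cosets of $\gamma\in\Sigma_P$. Their targets are the points $\gamma z$, and $\beta$ is multiplication by $cz+d$ on the lattices.
Hence
\[
N_\beta\Psi(\gamma z)=\Psi(z)\gamma^\iota,
\]
where $t$ is replaced by $X$ in $N_\beta$ and $\gamma^\iota$. The same holds for $\gamma\in\Gamma$ with $N_\beta=1$. A direct computation now gives
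\begin{equation}\label{EqnPhiTransf}
N_\beta\Phi(\gamma z)=\Phi(z)\begin{pmatrix}cz+d&*\\0&\det(\gamma)/(cz+d)\end{pmatrix}.
\end{equation}

Choose a basis $(\ell_j)$ of $L$ over $\bF_p$, indexed by a subset of $\{0,\ldots,n\}$, such that $\diag(a,d)$ acts on $\ell_j$ by $a^jd^{n-j}$.
We take $\ell_0$ to be the image of ${}^t(0,1)^{\otimes n}$. For $h\in\cH(t)$, we write its pullback to $\Omega$ as
\[
h=L(\Phi)\Big(\sum_jg_j(z)\ell_j\Big)dz,
\]
and we put $g_h=g_0$.

\begin{lem}\label{LemFiber}
\begin{enumerate}
\item\label{FibTop} The map $h\mapsto g_h$ is a Hecke equivariant map from $\cH(t)$ to the space of weak forms of weight $n+2$. Its kernel is the kernel of $L(M)$, and its image contains $S_{n+2}(\Gamma)$.
\item\label{FibGraded} Suppose that $h\neq 0$ and $T_Ph=\chi(P)h$ for all $P$. Let $j$ be the least index with $g_j\neq 0$. Then $g_j$ is a weak form of weight $n+2-2j$ with eigenvalues $P^{-j}\chi(P)$.
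\item\label{FibRes} If $g_h\in S_{n+2}(\Gamma)$ and $\cC^ih=0$ for some $i\geq 1$, then the image of $g_h$ under (\ref{EqnRes}) lies in $H(J_n)$.
\end{enumerate}
\end{lem}
\begin{proof}
Upper triangular matrices preserve the span of the $\ell_{j'}$ with $j'\geq j$. Suppose that $g_{j'}=0$ for all $j'<j$.
By (\ref{EqnPhiTransf}) and $d(\gamma z)=\det(\gamma)(cz+d)^{-2}dz$, the $j$-th coordinate of $L(N_\beta)\gamma^*h$ is
\[
\det(\gamma)^{n+1-j}(cz+d)^{-(n+2-2j)}g_j(\gamma z).
\]
This proves (\ref{FibGraded}) and the first assertion of (\ref{FibTop}). By (\ref{EqnMPhi}), we have
\begin{equation}\label{EqnXi}
L(M)h=L(\Psi_1)\xi,
\end{equation}
where $\xi$ is the image of $g_h(z)\,{}^t(z,1)^{\otimes n}dz$ under $D_n\to L$. This identifies the kernel.

Again by (\ref{EqnMPhi}), we have $\Psi_1^{-1}M\,{}^t(0,1)=\kappa(z)\,{}^t(z,1)$ for a weak form $\kappa$ of weight one without zeros.
A holomorphic function without zeros on a punctured rigid disc is meromorphic at the origin.
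So, for $f\in S_{n+2}(\Gamma)$, the $\Gamma$-invariant form $f\kappa^{-n}dz$ is meromorphic at the cusps, and hence algebraic. The element $h=f\kappa^{-n}dz\otimes\ell_0$ satisfies $g_h=f$.

For (\ref{FibRes}), we compose $\cC^i$ with the bijection $\cH(t^{q^i})\to\cH(t)$ induced by the $q^i$-th root map of $K$.
The composite sends $h$ to $C^i(L(\sigma^{i-1}(M)\cdots M)h)$, where now $C$ is the Cartier operator of $Y_t$ applied to each coordinate.
By (\ref{EqnXi}) and $\Psi_{j+1}=\sigma^j(M)\Psi_j$, this equals $C^i(L(\Psi_i)\xi)$.
The entries of $\Psi_i$ are the $q^i$-th powers of the holomorphic functions obtained by putting $X=t^{1/q^i}$ in $\Psi$.
Since $\Psi_i$ is invertible, $\cC^ih=0$ implies $C^i\xi=0$.
The residue of $C^i\xi$ along an annulus is the $q^i$-th root of that of $\xi$. Thus all residues of $\xi$ vanish.
\end{proof}

Choose generators $\eta_1,\ldots,\eta_m$ of $\omega$ over $R[x^{\pm1}]$. Let $\cH_{\leq D}$ be the $\cR$-span of the elements $x^a\eta_b\otimes\ell_j$ with $|a|\leq D$.
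There is a constant $c$ with $\cC(\cH_{\leq D})\subseteq\cH_{\leq D/q+c}$ for all $D$.
So some $\cH_{\leq D}$ is stable under $\cC$, and every element of $\cH$ is carried into it by a power of $\cC$. This is a nucleus in the sense of Anderson \cite{And_L}.

Let $\cF$ be the fraction field of $\cR$. It follows that $\cH\otimes_\cR\cF$ has a largest finite dimensional subspace $\cG$ on which $\cC$ is bijective, and that every element of $\cH$ is carried into $\cG$ by a power of $\cC$.
The $T_P$ preserve $\cG$. Their characteristic polynomials on $\cG$ are fixed by $\sigma$, and so have coefficients in $K$.

\begin{prop}\label{PropProduct}
Suppose that $\chi\in\cE_n$ does not occur in $H(J_n)$. Then
\[
\cN=\{h\in\cH\cap\cG\mid T_Ph=\chi(P)h\text{ for all }P\in\Pi\}
\]
is a $\cC$-stable free direct summand of $\cH$ of finite rank $\mu\geq 1$.
Let $\mathbf e$ be a generator of $\bigwedge^\mu\cN$, and define $Q\in\cR\setminus\{0\}$ by $\cC\mathbf e=\sigma^{-1}(Q)\mathbf e$. Then, for any $P\in\Pi$, there is a root of unity $\varepsilon_P$ with
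\begin{equation}\label{EqnProduct}
\chi(P)^\mu=\varepsilon_P\prod_{P(\zeta)=0}Q(\zeta).
\end{equation}
Moreover, we have $|\chi(P)|\leq|P|^{n/2}$.
\end{prop}
\begin{proof}
Let $f$ be an eigenform for $\chi$, and choose $h\in\cH$ whose image $h_0\in\cH(t)$ satisfies $g_{h_0}=f$.
By Lemma \ref{LemFiber} (\ref{FibTop}) and (\ref{FibRes}), the element $\cC^ih_0$ is a nonzero eigenvector for $\chi$ for every $i\geq 1$.
For large $i$, we have $\cC^ih\in\cG$.
If $\chi$ did not occur in $\cG$, then some polynomial in the $T_P$ over $K$ would kill $\cG$ without vanishing at $\chi$. It would kill $\cC^ih_0$, which is absurd.

Hence $\cN\neq 0$. It is a saturated submodule of a finite free direct summand of $\cH$. Since finitely generated torsion-free $\cR$-modules are free, it is a free direct summand.
The determinant of $\cC:\cN(\rho)\to\cN(\rho^q)$ is $Q(\rho)$, so (\ref{EqnProduct}) follows from Lemma \ref{LemCongruence}.

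After conjugation by $\diag(t^{1/2},1)$, the entries of $M$ have degree at most one in $t^{1/2}$.
For a root $\zeta$ of $P$, the operator $\cC^{\deg P}$ on $\cH(\zeta)$ then has norm at most $|t|^{n\deg P/2}$, with respect to a basis defined over $\bF_q(\zeta)$.
With Lemma \ref{LemCongruence}, this gives the last assertion.
\end{proof}

All the data defining $\cN$ are defined over $\bar F$, and we always choose $\mathbf e$ over $\bar F$. We can write
\begin{equation}\label{EqnFactor}
Q=c_Q\prod_{\rho\in\bar F}(\theta-\rho)^{m(\rho)},\qquad c_Q\in\bar F^\times,\quad m(\rho)\in\bZ[1/p],
\end{equation}
where the product is finite and $m(\rho)\geq 0$ unless $\frn(\rho)=0$.

\begin{thm}\label{ThmGeneric}
For any $\chi\in\cE_n$, there is a unique nonnegative $\alpha(\chi)\in\bZ[1/p]$ for which Theorem \ref{ThmMainIntro} (\ref{MainDensity}) and (\ref{MainInfinite}) hold.
It is an integer if the values of $\chi$ are separable over $F$. If $\chi$ does not occur in $H(J_n)$, then
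\begin{equation}\label{EqnAlpha}
\alpha(\chi)=\frac{1}{\mu}\sum_{i\in\bZ}q^i\,m(t^{q^i}).
\end{equation}
\end{thm}
\begin{proof}
Uniqueness is clear. By Lemma \ref{LemSystems} (\ref{SysPrim}), after dividing $\chi$ by some $P^j$ we may assume that it does not occur in $H(J_n)$.
Define $\alpha$ by (\ref{EqnAlpha}), and let $Q_0$ be obtained from (\ref{EqnFactor}) by deleting the factors with $\rho=t^{q^i}$, $i\in\bZ$.
Since $P(t^{q^i})=P^{q^i}$, up to a root of unity we have
\begin{equation}\label{EqnQzero}
\chi(P)^\mu=P^{\mu\alpha}\prod_{P(\zeta)=0}Q_0(\zeta).
\end{equation}

Let $v$ be a valuation of $\bar F$ above a prime of $A$, and denote also by $v$ the associated Gauss valuation in $\theta$.
We have $v(Q(\zeta))=v(Q)$ for all but finitely many $\zeta\in\bar\bF_q$. As the values of $\chi$ are integral, (\ref{EqnProduct}) gives $v(Q)\geq 0$.
Hence $v(Q_0(\zeta))\geq v(Q_0)=v(Q)\geq 0$ for every $\zeta\in\bar\bF_q$ with $\frn(\zeta)\neq 0$. By (\ref{EqnQzero}), all slopes are at least $\alpha$.

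Let $Z$ be the set of zeros of $Q_0$ outside $\bar\bF_q$.
Discarding finitely many $P$, we may assume that $P$ vanishes at no zero of $Q_0$, and that above $P$ the element $c_Q$ is a unit and the elements of $Z$ are integral.
Then, for $v(P)=1$, we have
\[
v(\chi(P))=\alpha+\frac{1}{\mu}\sum_{\rho\in Z}m(\rho)v(P(\rho)).
\]
Let $d=\deg P$. The roots of $P$ in the residue field are the classes of $t^{q^i}$ with $|i|\leq d/2$.
Therefore $v(\chi(P))>\alpha$ if and only if $v$ is a zero of one of the functions
\[
\rho-t^{q^i},\quad\rho^{q^i}-t\qquad(\rho\in Z,\ 0\leq i\leq d/2).
\]
These are nonzero elements of the fixed function field $F(Z)$, of degree $O(q^i)$.
Each of them has $O(q^i/d)$ zeros above primes of degree $d$. Summing over $i$ gives the bound $O(q^{d/2}/d)$.

In particular, $\alpha$ is a slope at infinitely many $P$.
In the field generated over $F$ by the values of $\chi$, almost all primes have ramification index dividing the inseparable degree.
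So this degree is a denominator for $\alpha$.

If $Z=\emptyset$, then (\ref{EqnQzero}) shows that we are in the excluded case of Theorem \ref{ThmMainIntro} (\ref{MainInfinite}).
Otherwise, take $\rho\in Z$ and write $\rho=\rho_1^{p^a}$, where $\rho_1$ is not a $p$-th power in $F(Z)$.
For $q^i>p^a$, the function $\rho_1-t^{q^i/p^a}$ has differential $d\rho_1\neq 0$. So its order of vanishing at any given place is bounded independently of $i$.
Its degree tends to infinity with $i$. Hence there are infinitely many places at which $\rho\equiv t^{q^i}$ for some $i$, and almost all of them give a slope exceeding $\alpha$.
\end{proof}

The characterization by slopes shows that $\alpha(P^j\chi)=j+\alpha(\chi)$ and $\alpha(\chi^p)=p\alpha(\chi)$, whenever both sides are defined.

\section{Descent of the weight}\label{SecDescent}

In this section and the next, $\chi\in\cE_n$ is assumed not to occur in $H(J_n)$. We keep the notation of Proposition \ref{PropProduct} and (\ref{EqnFactor}).

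\begin{lem}\label{LemInjective}
If $h\mapsto g_h$ is injective on $\cN(t)$, then $m(t^{q^i})=0$ for all $i\geq 0$.
\end{lem}
\begin{proof}
Suppose that $Q(t^{q^i})=0$ for some $i\geq 0$. The determinant of $\cC^{i+1}$ on $\cN(t)$ is $Q(t)Q(t^q)\cdots Q(t^{q^i})$, so there is a nonzero $h\in\cN(t)$ with $\cC^{i+1}h=0$.
Then $g_h$ is a nonzero weak form of weight $n+2$ with eigenvalues $\chi(P)$.
Since $|\chi(P)|\leq|P|^{n/2}$, Lemma \ref{LemHolomorphic} shows that $g_h$ is a cuspform.
By Lemma \ref{LemFiber} (\ref{FibRes}), the system $\chi$ occurs in $H(J_n)$, contrary to our assumption.
\end{proof}

\begin{prop}\label{PropDescent}
If $\chi$ is primitive, then $h\mapsto g_h$ is injective on $\cN(t)$.
\end{prop}
\begin{proof}
Let $h\in\cN(t)$ be nonzero with $g_h=0$.
Lemma \ref{LemFiber} (\ref{FibGraded}) gives an index $j$ with $1\leq j\leq n$ and a nonzero weak form $g_j$ of weight $l=n+2-2j$ with eigenvalues $P^{-j}\chi(P)$. We apply Lemma \ref{LemHolomorphic} to $g_j$.

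In the first case of that lemma, we have $j\leq n/2$ and $P^{-j}\chi\in\cE_{n-2j}$. So $\chi$ is not primitive.

In the second case, we have $l\geq 0$ and $\chi(P)=P^{n+1-j}$ for $P\equiv 1\bmod\frn$.
The bound $|\chi(P)|\leq|P|^{n/2}$ forces $j=n/2+1$ and $l=0$. Hence $n\geq 2$ is even and $g_j$ is constant.
As $T_P$ acts on constants by $P^{-1}$, we get $\chi(P)=P^{n/2}$ for all $P$.
The constant function $1$ belongs to $\cE_0$. Indeed, $S_2(\Gamma_1(t))$ is the line corresponding to $dx/x$, which is fixed by $C$ and hence, by Lemma \ref{LemCongruence}, by every $T_P$.
So again $\chi$ is not primitive.
\end{proof}

\begin{cor}\label{CorForward}
If $\chi$ is primitive, then $m(t^{q^i})=0$ for all $i\geq 0$.\qed
\end{cor}

\section{A uniform bound at the prime $t$}\label{SecUniform}

We now turn to the zeros $t^{q^i}$ with $i<0$. Throughout this section, we replace the coefficient field $K$ by $\bar F$.
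We fix a valuation $v$ of $\bar F$ with $v(t)=1$. For $s\geq 0$, let $v_s$ be the valuation of $\cF$ given by
\[
v_s\Big(\sum_jc_j\theta^j\Big)=\min_j(v(c_j)+js).
\]
Then $v_{qs}(\sigma^{-1}a)=v_s(a)$.
The residue field of $v_0$ is $\bar\cF=\bar\bF_q(\theta^{1/p^\infty})$, on which we denote by $\ord$ the order at $\theta=0$.
If $v_0(a)=0$, then the right derivative of $s\mapsto v_s(a)$ at $s=0$ is $\ord(\bar a)$.

Let $B_1=B[y]/(y-y^q-x)$, and define $\omega_1$ from $B_1$ as $\omega$ was defined from $B$. Put $\cO=\bF_q[\theta]_{(\theta)}$.
Choose finitely many $b_i\in B_1$ which generate $B_1$ as an $R_0[x^{\pm1}]$-module, and whose $\cO[x^{\pm1}]$-span $B_1^\circ$ is a ring containing $y$.
This is possible because any element of $B_1$ becomes integral over $\cO[x^{\pm1}]$ after multiplication by a power of $\theta$.

Let $\Tr$ be the trace from $B_1$ to $R_0[x^{\pm1}]$. An element $h\in(\omega_1\otimes_R\cF)\otimes L$ is determined by the forms $\Tr(b_ih)$.
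We call the coefficients of these forms in the basis $x^adx\otimes\ell_j$ the coordinates of $h$, and we let $v_s(h)$ be the minimum of their valuations.
On exterior powers, we define $v_s$ by using the minors of the coordinates. We define $\ord$ in the same way over $\bar\cF$.
By Gaussian elimination, any finite dimensional subspace has an orthonormal basis for each of these valuations.

Multiplication by an element of $B_1^\circ$ does not decrease $v_s$ or $\ord$. Since $\Tr(b_iCh)=C\,\Tr(b_i^qh)$, we obtain $v_{qs}(Ch)\geq v_s(h)$.
The entries of $L(M)$ lie in $\bF_p[t/\theta,x^{\pm1}]$, and so
\begin{equation}\label{EqnNorm}
v_{qs}(\cC h)\geq v_s(h)\qquad(0\leq s\leq 1).
\end{equation}

\begin{prop}\label{PropBackward}
There is a constant $c(\frn)\geq 0$, independent of $n$ and $\chi$, such that
\[
\frac{1}{\mu}\sum_{i<0}q^i\,m(t^{q^i})\leq c(\frn).
\]
We can take $c(t)=0$.
\end{prop}
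\begin{proof}
By Lemma \ref{LemSystems} (\ref{SysRed}), the reduction $\bar\chi$ belongs to $\cE_0$.
Proposition \ref{PropProduct} for $n=0$ shows that $\bar\chi(P)\neq 0$ for almost all $P$. Then (\ref{EqnProduct}) for $\chi$ gives $v_0(Q)=0$.

Scale $\mathbf e$ by a constant so that $v_0(\mathbf e)=0$, and put
\[
\varphi(s)=v_s(\mathbf e),\qquad a=\ord(\bar{\mathbf e}),\qquad b=\ord(\bar Q).
\]
The coordinates of $\mathbf e$ lie in $\cR$, and $v_s(\frn(\theta))$ is linear in $s$. Hence $\varphi$ is concave, with initial slope $a$.
Applying (\ref{EqnNorm}) with $s=1$ to an orthonormal basis of $\cN\otimes\cF$, we get $v_1(Q)+\varphi(q)\geq\varphi(1)$.
Combining this with (\ref{EqnFactor}), we obtain
\begin{equation}\label{EqnJensen}
\begin{split}
0\leq\sum_{0<v(\rho)<1}m(\rho)(1-v(\rho))&=b-v_1(Q)\\
&\leq b+\varphi(q)-\varphi(1)\leq b+(q-1)a.
\end{split}
\end{equation}
For $i<0$, we have $v(t^{q^i})=q^i\leq 1-q^i$. So it is enough to prove
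\begin{equation}\label{EqnDefect}
b+(q-1)a\leq\mu\,c(\frn).
\end{equation}

Let $\bar\cN$ be the reduction of $\cN\otimes\cF$ with respect to $v_0$. It has dimension $\mu$ over $\bar\cF$.
The reduction $\bar\cC$ of $\cC$ is bijective on it, because $\bar Q\neq 0$. The reduction of $M$ is
\[
\begin{pmatrix}1&-x\\0&1\end{pmatrix}=\sigma(U)U^{-1},\qquad U=\begin{pmatrix}1&y\\0&1\end{pmatrix}.
\]
Therefore $\bar\cC=L(U)\circ(C\otimes 1)\circ L(U)^{-1}$, and $L(U)$ preserves $\ord$.

Let $G$ be the largest finite dimensional subspace of $\omega_1\otimes_R\bar\cF$ on which $C$ is bijective. It exists for the same reason as $\cG$, and it depends only on $\frn$. We have
\begin{equation}\label{EqnContain}
\bar\cN\subseteq L(U)(G\otimes L).
\end{equation}
Since $G$ is finite dimensional, there is $c(\frn)\geq 0$ such that
\[
\ord(h)\geq q\,\ord(Ch)-c(\frn)\qquad(h\in G).
\]
By (\ref{EqnContain}), the same inequality holds for $\bar\cC$ on $\bar\cN$.
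Applying it to the preimage of an orthonormal basis, we get
\[
a=\ord(\bar{\mathbf e})\geq q\,\ord(\bar\cC\bar{\mathbf e})-\mu\,c(\frn)=b+qa-\mu\,c(\frn).
\]
This is (\ref{EqnDefect}).

If $\frn=t$, then $B_1=R_0[y,(y^q-y)^{-1}]$, and we take $b_i=y^i$ for $0\leq i<q$.
The Cartier operator lowers every pole order greater than one, so $G$ is spanned by the forms $dy/(y-\zeta)$ with $\zeta\in\bF_q$.
They are fixed by $C$, and they are orthonormal because their coordinates lie in $\bF_q$. Thus we can take $c(t)=0$.
\end{proof}

By (\ref{EqnAlpha}) and Corollary \ref{CorForward}, we obtain the following.

\begin{cor}\label{CorUniform}
For any $n$ and any primitive $\chi\in\cE_n$, we have $\alpha(\chi)\leq c(\frn)$.\qed
\end{cor}

In level $\Gamma_1(t)$, the case of equality in (\ref{EqnJensen}) gives more.

\begin{prop}\label{PropLevelT}
If $\frn=t$ and $\chi\in\cE_n$ does not occur in $H(J_n)$, then $\alpha(\chi)=0$.
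\end{prop}
\begin{proof}
By Proposition \ref{PropBackward}, Lemma \ref{LemInjective} and Lemma \ref{LemFiber} (\ref{FibTop}), it is enough to show that $L(M)$ is injective on $\cN(t)$.

Since $c(t)=0$, all the inequalities in (\ref{EqnJensen}) are equalities. By concavity, $\varphi(s)=as$ for $0\leq s\leq q$.
Write $\mathbf e=\sum_j\mathbf e_j\theta^j$ as a finite sum, with $\mathbf e_j$ independent of $\theta$.
As $s=1$ is an interior point of $[0,q]$, we have $v(\mathbf e_a)=0$ and $v(\mathbf e_j)+j>a$ for $j\neq a$.
Hence the generator $t^{-a}\mathbf e(t)$ of $\bigwedge^\mu\cN(t)$ reduces to $\bar{\mathbf e}_a$.

The right-hand side of (\ref{EqnContain}) has a basis independent of $\theta$.
So the reduction of $\cN(t)$ at $v$ lies in $L(U)(G_0\otimes L)$, where $G_0$ is the $\bar\bF_q$-span of the $dy/(y-\zeta)$.
At $\theta=t$, the matrix $M$ has entries in $\bF_q[x^{\pm1}]$ and
\[
MU=\begin{pmatrix}1\\-1/x\end{pmatrix}\begin{pmatrix}1&y^q\end{pmatrix}.
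\]
It remains to see that $L(MU)$ is injective on $G_0\otimes L$.

We view $L\subseteq\Sym^n$ as a space of binary forms. If $L(MU)$ kills $\sum_\zeta\frac{dy}{y-\zeta}\otimes w_\zeta$, then
\[
\sum_{\zeta\in\bF_q}\frac{w_\zeta(1,y^q)}{y^q-\zeta}\,(y-\zeta)^{q-1}=0.
\]
The $(y-\zeta)^{q-1}$ form a basis of the polynomials of degree less than $q$, and hence are linearly independent over $\bar\bF_q(y^q)$. Thus every $w_\zeta$ is zero.
\end{proof}

\section{Proof of the main theorems}\label{SecMain}

Together with Theorem \ref{ThmGeneric}, the following completes the proof of Theorem \ref{ThmMainIntro}.

\begin{thm}\label{ThmTwist}
Let $\chi\in\cE_n$ and $\alpha=\alpha(\chi)$. Then $\alpha\leq n/2$, and for any integer $e\geq 0$ with $2p^e\alpha\in\bZ$ we have
\[
(P^{-\alpha}\chi)^{p^e}\in\cE_{p^e(n-2\alpha)}.
\]
\end{thm}
\begin{proof}
Neither $P^{-\alpha}\chi$ nor $n-2\alpha$ changes when $\chi$ is replaced by $P^{-j}\chi\in\cE_{n-2j}$. So we may assume that $\chi$ is primitive.
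Choose $e_0\geq e$ with $p^{e_0}\alpha\in\bZ$, and put
\[
\chi_0=(P^{-\alpha}\chi)^{p^{e_0}},\qquad n_0=p^{e_0}(n-2\alpha)\in\bZ.
\]
By Lemma \ref{LemSystems} (\ref{SysFrob}), it is enough to show that $n_0\geq 0$ and that $\chi_0$ occurs in $H(L_{n_0})$.

For any $i\geq 0$, Lemma \ref{LemSystems} shows that $\chi^{p^{e_0}q^i}\in\cE_{p^{e_0}q^in}$.
Dividing it by a suitable integral power of $P$, we obtain a primitive eigensystem. This has the form
\[
P^{\nu_i}\chi_0^{q^i}\in\cE_{2\nu_i+q^in_0},\qquad\nu_i\in\bZ,
\]
and its generic slope is $\nu_i$. By Corollary \ref{CorUniform}, we have $0\leq\nu_i\leq c(\frn)$.
Hence $\nu_i$ takes one value $\nu$ for infinitely many $i$. Since $2\nu+q^in_0\geq 0$ for these $i$, we get $n_0\geq 0$.

Consider the $K[X]$-module
\[
W=K[X]\otimes_KL_{2\nu}\otimes_KL_{n_0},
\]
on which $\gamma=\gamma(t)\in\Sigma$ acts by $L_{2\nu}(\gamma(X))\otimes L_{n_0}(\gamma(t))$. Let $W_\rho$ be its fiber at $X=\rho$.
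Then $H(W)$ is a finite free $K[X]$-module with fibers $H(W_\rho)$.
Let $S$ be the set of $\rho\in K$ for which the function $P\mapsto P(\rho)^\nu\chi_0(P)$ occurs in $H(W_\rho)$.
It is the locus where the operators $T_P-P(X)^\nu\chi_0(P)$ have a nonzero common kernel. This is a condition on minors, so $S$ is Zariski closed.

Take $i$ with $\nu_i=\nu$ and $q^i>2\nu$. The primitive eigensystem $P^\nu\chi_0^{q^i}$ occurs in $H(L_{2\nu+q^in_0})$.
By the tensor product theorem, $\gamma$ acts on $L_{2\nu+q^in_0}$ as $L_{2\nu}(\gamma(t))\otimes L_{n_0}(\gamma(t^{q^i}))$.
Taking the $q^i$-th roots of the coordinates of an eigenvector, we find $t^{1/q^i}\in S$.

Thus $S$ is infinite, and so $S=K$. In particular $0\in S$. As $P(0)=1$, this means that $\chi_0$ occurs in $H(W_0)$.
Every $\gamma(0)$ is upper unitriangular, so $W_0$ has a filtration whose quotients are all isomorphic to $L_{n_0}$. Hence $\chi_0$ occurs in $H(L_{n_0})$.
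\end{proof}

\begin{thm}\label{ThmLevelT}
Let $\frn=t^r$ with $r\geq 1$ and let $\chi\in\cE_n$. Then $\alpha(\chi)\in\bZ$, and $\alpha(\chi)>0$ if and only if $\chi$ occurs in $H(J_n)$.
In particular, $\alpha(\chi)=0$ if $n+1=mp^j$ with $1\leq m\leq p$.
\end{thm}
\begin{proof}
Let $\cV$ be the set of column vectors in $(A/t^rA)^2$ which are congruent to ${}^t(1,0)$ modulo $t$. The group $\Gamma_1(t)$ acts transitively on $\cV$, and the stabilizer of ${}^t(1,0)$ is $\Gamma_1(t^r)$.
Let $\Sigma$ act on functions $\psi:\cV\to K$ by $(\gamma\psi)(w)=\psi(\gamma^\iota w)$.
For any coefficient module $W$, evaluation at ${}^t(1,0)$ identifies $H(W\otimes K^\cV)$ for $\Gamma_1(t)$ with $H(W)$ for $\Gamma_1(t^r)$.
This is Hecke equivariant, since coset representatives for $T_P$ in level $t^r$ also serve in level $t$, and they fix ${}^t(1,0)$.
Now $\Sigma$ acts on $K^\cV$ through a finite $p$-group, so $K^\cV$ has a filtration with trivial quotients.
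Hence the same eigensystems occur in $H(W)$ for the two levels, and we may assume $r=1$.

Write $\chi=P^j\chi'$ with $\chi'$ primitive. Corollary \ref{CorUniform} gives $\alpha(\chi')=0$, so $\alpha(\chi)=j\in\bZ$.
If $\chi$ occurs in $H(J_n)$, then it is not primitive and $j>0$. The converse is Proposition \ref{PropLevelT}.
\end{proof}

We conclude by showing that the estimate in Theorem \ref{ThmMainIntro} (\ref{MainDensity}) is optimal.

\begin{ex}\label{ExSharp}
Let $q$ be odd, $\frn=t$ and $n=2$, so that $L=\Sym^2$. Consider the forms $x^{j-a}\frac{dx}{x}\otimes\ell_j$ with $0\leq j\leq 2$.
The operator $L(M)$ preserves $a$. The operator $C$ replaces $a$ by $j+(a-j)/q$ if this is an integer, and kills the form otherwise.
It follows that $\cG$ is spanned by the three forms $h_j=\frac{dx}{x}\otimes\ell_j$, and we compute
\[
\cC h_0=h_0,\qquad\cC h_1=\sigma^{-1}(1+t/\theta)h_1,\qquad\cC h_2=h_2.
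\]
The product of $1+t/\zeta$ over the roots $\zeta$ of $P$ is $P(-t)\neq 1$. So $1+t/\theta$ is not of the form $\sigma(w)/w$ with $w\in\cF^\times$.
Hence the Hecke operators, which commute with $\cC$, preserve the line spanned by $h_1$. By Lemma \ref{LemCongruence}, the eigenvalue of $T_P$ on it is $P(-t)$.

Since $L(M)h_1\neq 0$ at $\theta=t$, Lemmas \ref{LemFiber} and \ref{LemHolomorphic} give an eigenform $f\in S_4(\Gamma_1(t))$ with
\[
a_P(f)=P(-t).
\]
For $\deg P=1$, this agrees with the computation of Li and Meemark \cite{LM}.
We have $\alpha(f)=0$, and $f$ is non-ordinary exactly at those $P$ which are polynomials in $t^2$.
For even $d$, the number of such $P$ of degree $d$ is asymptotic to $q^{d/2}/d$.
\end{ex}

\end{document}
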